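# Finitary cut-free calculi and optimal proof search for hybrid XPath with data, iteration, converse and intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Areces, Cassano, Dutto and Fervari gave a sequent calculus for HXPath$_{\rm D}$, a hybrid modal logic that compares data at the ends of iteration-free forward paths. We add Kleene star, converse, union, intersection and the universal relation. The resulting logic is not compact and lacks the finite model property. We show that it nevertheless has sound and complete cut-free calculi with finite proofs and invertible rules, one of which has the subformula property. Validity is 2ExpTime-complete, and ExpTime-complete for bounded intersection width. Proofs with cut can be constructed within these bounds. Each of three further natural extensions makes validity $\Pi^1_1$-hard.

## 1. Previous results and what is new

The main theorem of [1] states that a sequent calculus $\mathbf G$ for HXPath$_{\rm D}$ is sound and complete, has invertible rules, and admits cut elimination. Transitive-closure navigation and optimal proof search are left there as future work. The strongest related results that I know are the following.

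* **Data, without iteration.** Areces and Fervari [2] axiomatize HXPath$_{\rm D}$ and its pure extensions, including backward navigation. Areces, Cassano and Fervari [3] give terminating tableaux and prove PSpace-completeness, with path union allowed.
* **Data and iteration, on finite trees.** There is a sequent calculus for DataGL, which only compares a node with its descendants [4]. Downward and vertical XPath are decidable [5, 6]. These results cover neither graphs nor path intersection.
* **Iteration and intersection, without data.** PDL with intersection was axiomatized by Passy and Tinchev [7], using nominals and an ω-rule, and by Balbiani and Vakarelov [8]. With converse added, the logic (ICPDL) is 2ExpTime-complete, and ExpTime-complete for bounded intersection width [9, 10]. These bounds extend to conjunctive programs [11]. Data equality can be coded in ICPDL as $(e\cup e^-)^*$. Data inequality needs the complement of this relation, which ICPDL does not provide.

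Theorem 1 below treats all these path operators together with nominals and any number of data equalities and inequalities, over arbitrary data graphs. To my knowledge, both finitary completeness and decidability are new for this logic. The complexity is the same as without data and nominals.

**A correction to [1].** With the rules as printed, $\mathbf G$ does not admit cut elimination. Consider the valid sequent $\vdash @_i\langle\epsilon=_c\epsilon\rangle$. Reading a cut-free derivation upwards, the consequent never gains a formula, and the antecedent gains only formulas $@_jk$ and $\langle j{:}=_d k{:}\rangle$. Indeed, the right rule for comparisons never applies, because it needs some $@_i\langle\epsilon\rangle j$, that is $@_i(\top\wedge j)$, in the antecedent. So no axiom is reached. The derivation in [1] uses an inverted rule, which is obtained by Cut. Our right rule makes the path conditions into premises, which repairs this.

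**Methods.** I use Pratt's type elimination [12], and induction on a disjunction of types as in Kozen and Parikh [13]. Truncating an ω-rule follows Jäger, Kretz and Studer [14]. They rely on a finite model property, which we replace by a short-witness property. Following two paths simultaneously through a tree decomposition is an idea from [9], and our terms resemble Antimirov's partial derivatives [15]. The new ingredient is a notion of type that records inclusions and data comparisons between sets of path targets. Sets that carry exactly one data value act as registers. This handles both kinds of data comparison.

## 2. The logic, the calculi and the theorem

Paths and node formulas are given by

$$\alpha,\beta::=a\mid a^-\mid U\mid i{:}\mid\varphi?\mid\alpha\beta\mid\alpha\cup\beta\mid\alpha\cap\beta\mid\alpha^*$$

$$\varphi,\psi::=p\mid i\mid\bot\mid\varphi\to\psi\mid @_i\varphi\mid\langle\alpha\rangle\varphi\mid\langle\alpha=_c\beta\rangle\mid\langle\alpha\neq_c\beta\rangle .$$

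The signature is countable and has infinitely many nominals. The other Boolean connectives, $[\alpha]\varphi$ and $\epsilon=\top?$ are the usual abbreviations. The first five kinds of path are called *steps*.

As in [1], a model is a nonempty, possibly infinite set of nodes. It interprets each $a$ by a binary relation, each $p$ by a set, each nominal $i$ by a node $g(i)$, and each comparison $c$ by an equivalence relation $\approx_c$.

A path denotes a relation $[\![\alpha]\!]$. Here $a^-$ is the converse of $a$, $U$ is the universal relation, and $i{:}$ leads from every node to $g(i)$. The other operators have their usual meaning. The formula $\langle\alpha=_c\beta\rangle$ holds at a node if some $\alpha$-successor and some $\beta$-successor are $\approx_c$-equivalent. The formula $\langle\alpha\ne_c\beta\rangle$ holds if some such pair is inequivalent. For example, $[a^*](\langle a\rangle\top\wedge\neg\langle\epsilon=_caa^*\rangle)$ is satisfiable, but only in infinite models.

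The converse $\bar\alpha$ of a path is defined by

$$\bar a=a^-,\quad \overline{a^-}=a,\quad \bar U=U,\quad \overline{i{:}}=i?\,U,\quad\overline{\varphi?}=\varphi?,\quad \overline{\alpha\beta}=\bar\beta\bar\alpha,$$

with the bar commuting with $\cup$, $\cap$ and ${}^*$.

The *intersection width* [9] is $w(\alpha)=1$ for steps, and

$$w(\alpha\beta)=w(\alpha\cup\beta)=\max(w(\alpha),w(\beta)),\quad w(\alpha^*)=w(\alpha),\quad w(\alpha\cap\beta)=w(\alpha)+w(\beta).$$

### Sequents

An *assertion* is one of $@_i\varphi$, $\alpha(i,j)$ and $i\approx_cj$, with the evident meaning. We write $i=j$ for $@_ij$. The *labels* of an assertion are the displayed occurrence of $i$ in $@_i\varphi$, and the displayed occurrences of $i$ and $j$ in $\alpha(i,j)$, $i\approx_cj$ and $i=j$.

A *sequent* $S=(\Gamma\vdash\Delta)$ is a pair of finite sets of assertions. A model *refutes* $S$ if it makes all of $\Gamma$ true and all of $\Delta$ false. If no model does, $S$ is *valid*. The width of $S$ is the largest width of a path occurring anywhere in it, or 1 if there is none.

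A *literal* is an assertion $F$ or its formal negation $-F$, with $-(-F)=F$. The sequent $S[F]$ adds $F$ to the antecedent, and $S[-F]$ adds $F$ to the consequent. The same notation is used for lists of literals.

The assertions $@_ip$, $i=j$, $a(i,j)$ and $i\approx_cj$ are *primitive*. Every other assertion has a list of *cases*. The assertion is true exactly when all literals of some case are true for some values of the *witnesses* $k,l$.

| Assertion | Cases |
|---|---|
| $@_i\bot$ | no case |
| $@_i(\varphi\to\psi)$ | $-@_i\varphi$ **or** $@_i\psi$ |
| $@_i@_h\varphi$ | $@_h\varphi$ |
| $@_i\langle\alpha\rangle\varphi$ | $\alpha(i,k),\ @_k\varphi$ |
| $@_i\langle\alpha=_c\beta\rangle$ | $\alpha(i,k),\ \beta(i,l),\ k\approx_cl$ |
| $@_i\langle\alpha\ne_c\beta\rangle$ | $\alpha(i,k),\ \beta(i,l),\ -(k\approx_cl)$ |
| $a^-(i,j)$ | $a(j,i)$ |
| $U(i,j)$ | one empty case |
| $(h{:})(i,j)$ | $j=h$ |
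| $(\varphi?)(i,j)$ | $i=j,\ @_i\varphi$ |
| $(\alpha\beta)(i,j)$ | $\alpha(i,k),\ \beta(k,j)$ |
| $(\alpha\cup\beta)(i,j)$ | $\alpha(i,j)$ **or** $\beta(i,j)$ |
| $(\alpha\cap\beta)(i,j)$ | $\alpha(i,j),\ \beta(i,j)$ |
| $\alpha^*(i,j)$ | $i=j$ **or** $\alpha(i,k),\ \alpha^*(k,j)$ |

### Rules

Every rule has conclusion $S=(\Gamma\vdash\Delta)$. *Fresh* nominals are distinct and do not occur in $S$. The base rules are as follows.

* **(Ax)** If $\Gamma\cap\Delta\neq\emptyset$, there are no premises.
* **(L)** Take a non-primitive $F\in\Gamma$ that is not of the form $\alpha^*(i,j)$. There is one premise $S[L_1,\dots,L_m]$ for each case $L_1,\dots,L_m$ of $F$, with fresh witnesses.
* **(R)** Take a non-primitive $F\in\Delta$ and one case $L_1,\dots,L_m$ of $F$, with arbitrary nominals as witnesses. The premises are $S[-L_1],\dots,S[-L_m]$.
* **(Eq)** The premise is $S[F]$, where $F$ is one of the following:
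  * $i=i$ or $i\approx_ci$;
  * $j\approx_ck$, provided $i\approx_cj$ and $i\approx_ck$ are in $\Gamma$;
  * a member of $\Gamma$ with one label changed from $i$ to $j$, provided $i=j$ is in $\Gamma$.

For $\alpha^*(i,j)\in\Gamma$ we consider two alternative rules.

* **($*_K$)** For each $m=0,\dots,K$ there is a premise
$$S[\alpha(k_0,k_1),\dots,\alpha(k_{m-1},k_m),\ k_m=j],$$
where $k_0$ is $i$ and $k_1,\dots,k_m$ are fresh.
* **(Ind)** Let $\Psi(\bullet)$ be an assertion with a placeholder nominal $\bullet$. Let $k,l$ be fresh and not in $\Psi$. The premises are
$$S[-\Psi(j)],\qquad S[\alpha(k,l),\Psi(l),-\Psi(k)],\qquad S[\Psi(i)].$$

The calculus $\mathbf G_K$ consists of the base rules and $(*_K)$. The calculus $\mathbf G_{\rm ind}$ consists of the base rules and (Ind). The calculus $\mathbf G^+$ extends $\mathbf G_{\rm ind}$ by Cut (with premises $S[-F]$ and $S[F]$), weakening, and substitution of nominals for nominals. All proofs are finite.

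**Theorem 1.** Let $S$ be a sequent of length $n\geq2$ and width $w$.

1. There is a computable number $\kappa(S)=2^{n^{O(w)}}$ such that, for every $K\ge\kappa(S)$, the following are equivalent:
   * (a) $S$ is valid;
   * (b) $S$ is provable in $\mathbf G_K$;
   * (c) $S$ is provable in $\mathbf G_{\rm ind}$;
   * (d) $S$ is provable in $\mathbf G^+$.
2. All rules of $\mathbf G_K$ and $\mathbf G_{\rm ind}$ are height-preserving invertible. In a $\mathbf G_K$-proof of $S$, every assertion is of the form $i=j$ or $i\approx_cj$, or consists of a subexpression of $S$ with labels. (We count $a$ as a subexpression of $a^-$.)
3. A deterministic algorithm running in time $2^{n^{O(w)}}$ decides whether $S$ is valid. If it is, the algorithm outputs a $\mathbf G^+$-proof, written as a list of sequents. Validity is 2ExpTime-complete, and ExpTime-complete for every fixed bound $w\ge1$.

The two cut-free calculi serve different purposes. The rules of $\mathbf G_{\rm ind}$ are fixed and preserve validity, but the invariant $\Psi$ need not be a subformula and can simulate a cut. The calculus $\mathbf G_K$ has the subformula property, but its soundness depends on $K$ being large enough for the end-sequent.

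On star-free sequents, which include those of HXPath$_{\rm D}$, the base rules alone are sound and complete. Part 3 also decides containment of path queries: $\alpha$ is contained in $\beta$ on all models exactly when $\alpha(i,j)\vdash\beta(i,j)$ is valid for new nominals $i,j$.

## 3. Elementary properties

**Lemma 2.** The calculus $\mathbf G^+$ is sound. Weakening and nominal substitution are height-preserving admissible in $\mathbf G_K$, $\mathbf G_{\rm ind}$ and $\mathbf G_{\rm ind}+{\rm Cut}$. Part 2 of Theorem 1 holds.

*Proof.* Soundness is immediate except for (Ind). Suppose its premises are valid and a model refutes its conclusion. Let $P$ be the set of values of $\bullet$ that make $\Psi$ true. The first premise gives $g(j)\in P$. The second, with freshness, shows that $P$ is closed under $\alpha$-predecessors. Hence $g(i)\in P$, and the model refutes the third premise, a contradiction.

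Admissibility follows by induction on height, first for substitution and then for weakening. Both operations send rule instances to rule instances once the fresh nominals have been renamed. Every premise contains its conclusion, so weakening gives invertibility. The subformula property is read off the rules. ∎

**Lemma 3.** For every $K\ge0$, every valid sequent is provable in $\mathbf G_K$.

*Proof.* Let $S$ be unprovable. Call a *task* any of the following: a left rule with its principal assertion; (R) with its assertion, case and witnesses; an instance of (Eq). List the countably many tasks so that each occurs infinitely often. Starting from $S$, carry out each task if it is applicable, and pass to an unprovable premise. The sequents increase to a pair $(\Gamma_\infty,\Delta_\infty)$, and these sets are disjoint by (Ax).

Take as nodes the nominals, modulo the relation "$i=j$ is in $\Gamma_\infty$". Make a primitive assertion true exactly when it lies in $\Gamma_\infty$. By (Eq), this defines a model.

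We show that members of $\Gamma_\infty$ are true and members of $\Delta_\infty$ are false, by induction on the expression in the assertion. A non-primitive member of $\Gamma_\infty$ has had one of its cases, or a finite unfolding, added. So it is true. For a non-primitive member of $\Delta_\infty$ other than a star, every case with every choice of witnesses has a false literal. So it is false.

Finally, let $\alpha^*(i,j)\in\Delta_\infty$. Then $i=j$ is in $\Delta_\infty$. Whenever $\alpha(i,k)$ is true, it is not in $\Delta_\infty$, so $\alpha^*(k,j)\in\Delta_\infty$. Induction on path length excludes every $\alpha$-path from $i$ to $j$. The model therefore refutes $S$. ∎

From here to the end of Section 4, "provable" means provable in $\mathbf G^+$, and proofs are lists.

**Lemma 4.**

* (a) The sequents $\alpha(i,j)\vdash\bar\alpha(j,i)$ and $\bar\alpha(j,i)\vdash\alpha(i,j)$ are provable.
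* (b) Fix a valid star-free sequent. Replace nominals by nominals, proposition letters by formulas, and each $a$ and $a^-$ by some path $\alpha_a$ and its converse $\overline{\alpha_a}$. The result is provable.

In both cases the proofs can be constructed in polynomial time.

*Proof.* (a) Use induction on $\alpha$. Except for star, apply (L), then (R) with the witnesses just obtained, using (Eq) and the induction hypothesis as needed.

For star, first derive
$$\gamma^*(i,j),\ \gamma(j,h)\vdash\gamma^*(i,h)$$
by (Ind) with invariant $\gamma^*(\bullet,h)$. The first two premises follow by (R), and the third is an axiom. Now suppose that $\beta(i,j)\vdash\gamma(j,i)$ is provable for all $i,j$. Then (Ind) with invariant $\gamma^*(j,\bullet)$ proves $\beta^*(i,j)\vdash\gamma^*(j,i)$, using the displayed sequent for the middle premise. Apply this in both directions. Each subpath is treated once, and its proof is reused by substitution.

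(b) By Lemma 3, the fixed sequent has a proof using only base rules. Rename its fresh nominals and make the replacement throughout. Every inference remains an inference, except for (L) and (R) applied to $a^-$. Those become derivable by (a) and Cut. ∎

We also need Boolean combinations of assertions. Fix a nominal $o$. For $F=@_i\varphi$, $\alpha(i,j)$ or $i\approx_cj$, let $F^\circ$ be the node formula $@_i\varphi$, $@_i\langle\alpha\rangle j$ or $\langle i{:}=_cj{:}\rangle$, respectively. By Lemma 4(b), $F$ and $@_oF^\circ$ are provably equivalent.

A Boolean combination of assertions stands for $@_o$ applied to the same combination of the formulas $F^\circ$. The rules for $\to$ and $\bot$ then provide classical propositional reasoning. A propositionally valid sequent of length $\ell$ built from $A$ assertions has a proof constructible in time $2^A\ell^{O(1)}$: cut on those assertions and evaluate.

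## 4. Types and their elimination

Fix a nonempty sequent $S=(\Gamma\vdash\Delta)$. Let $N$ be its set of nominals, and take $o\in N$. Let $\Phi$ and $\Pi$ be its sets of node and path subexpressions. From now on, $c$ ranges over the comparisons in $S$. Choose new nominals $x,y,z$ and put
$$V_0=N\cup\{x,y\},\qquad V=N\cup\{x,y,z\}.$$

### Terms and atoms

Regard a node formula $X$ as a set of nodes. Then $X\cdot\alpha:=\langle\bar\alpha\rangle X$ is the set of its $\alpha$-successors. For $W\in\{V_0,V\}$ and $\alpha\in\Pi$, define

$$T_\alpha(W)=W\cup (W\cdot\alpha)\cup\begin{cases}\emptyset&\alpha\text{ a step},\\ (T_\beta(W)\cdot\gamma)\cup T_\gamma(W)&\alpha=\beta\gamma,\\ T_\beta(W)\cup T_\gamma(W)&\alpha=\beta\cup\gamma,\\ \{X\wedge Y:X\in T_\beta(W),\,Y\in T_\gamma(W)\}&\alpha=\beta\cap\gamma,\\ T_\beta(W)\cdot\beta^*&\alpha=\beta^*.\end{cases}$$

The set of *terms* is
$$T(W)=W\cup\{\neg\varphi:\varphi\in\Phi\}\cup\bigcup_{\alpha\in\Pi}T_\alpha(W).$$

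The set ${\rm At}(W)$ of *atoms* has two kinds of member. The *basic* atoms are $@_u\varphi$, $\alpha(u,v)$, $u=v$ and $u\approx_cv$, for $u,v\in W$, $\varphi\in\Phi$ and $\alpha\in\Pi$. The other atoms are the following assertions, for $X,Y\in T(W)$.

| Notation | Assertion | Meaning |
|---|---|---|
| $X\subseteq Y$ | $@_o[U](X\to Y)$ | inclusion |
| $X\sim_cY$ | $@_o\langle U\,X?=_cU\,Y?\rangle$ | some pair in $X\times Y$ has equal data |
| $X\equiv_cY$ | $@_o\neg\langle U\,X?\ne_cU\,Y?\rangle$ | every pair in $X\times Y$ has equal data |

Thus $X\sim_cX$ says that $X$ is nonempty, and $X\equiv_cX$ says that $X$ carries at most one $c$-value. We usually omit $c$.

Induction on $\alpha$ gives $|T_\alpha(W)|\le(2|W||\alpha|)^{w(\alpha)}$, where $|\alpha|$ is the size of the syntax tree. It also shows that terms have length $O(n^2)$. Hence
$$A:=|{\rm At}(V)|=n^{O(w)}.$$
We define $\kappa(S)=2^A$.

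A substitution $x,y\mapsto u,v$ with $u,v\in V$ fixes every member of $\Phi\cup\Pi$. It therefore maps $T_\alpha(V_0)$ into $T_\alpha(V)$, and ${\rm At}(V_0)$ into ${\rm At}(V)$.

### Laws

The *laws* are all instances of the following schemes whose constituent assertions lie in ${\rm At}(V)$. Here $u,v$ range over $V$, capital letters range over terms, and a comma means conjunction.

* **(T0)** The basic atoms are closed under (Eq). Each case of a non-primitive basic atom, with witnesses in $V$, implies that atom. If its table entry has no witnesses, the atom implies the disjunction of its cases.
* **(T1)** The relation $\subseteq$ is reflexive and transitive, and
  * $X\subseteq Y\Rightarrow X\cdot\alpha\subseteq Y\cdot\alpha$;
  * $X\subseteq X',\ Y\subseteq Y'\Rightarrow X\wedge Y\subseteq X'\wedge Y'$.
* **(T2)**
  * $u=v\Rightarrow u\subseteq v$;
  * $\alpha(u,v)\Leftrightarrow v\subseteq u\cdot\alpha$;
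  * $X\subseteq u\cdot U$ and $u\subseteq u\wedge u$.
* **(T3)**
  * $(u\cdot\beta)\cdot\gamma\subseteq u\cdot(\beta\gamma)$;
  * $u\cdot\beta\subseteq u\cdot(\beta\cup\gamma)$ and $u\cdot\gamma\subseteq u\cdot(\beta\cup\gamma)$;
  * $(u\cdot\beta)\wedge (u\cdot\gamma)\subseteq u\cdot(\beta\cap\gamma)$;
  * $u\subseteq u\cdot\beta^*$ and $(u\cdot\beta)\cdot\beta^*\subseteq u\cdot\beta^*$.
* **(T4)**
  * $\neg @_u\langle\alpha\rangle\varphi\Rightarrow u\cdot\alpha\subseteq\neg\varphi$;
  * $v\subseteq\neg\varphi\Rightarrow\neg @_v\varphi$.
* **(D1)** The relations $\sim$ and $\equiv$ are symmetric, and
  * $X\subseteq X',\ X\sim Y\Rightarrow X'\sim Y$;
  * $X\subseteq X',\ X'\equiv Y\Rightarrow X\equiv Y$.
* **(D2)**
  * $u\equiv u$ and $u\approx v\Leftrightarrow u\sim v$;
  * $@_u\langle\alpha=\beta\rangle\Leftrightarrow u\cdot\alpha\sim u\cdot\beta$;
  * $\neg @_u\langle\alpha\ne\beta\rangle\Leftrightarrow u\cdot\alpha\equiv u\cdot\beta$.
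* **(D3)** $X\sim Y,\ Y\equiv Y,\ Y\sim Z\Rightarrow X\sim Z$.
* **(D4)** $X\equiv Y,\ X\sim X,\ Y\sim Y\Rightarrow X\equiv X,\ Y\equiv Y,\ X\sim Y$.

Every law has a proof constructible in polynomial time. Those in (T0) follow directly from the rules. By (L), (R), (Eq) and Lemma 4(a), the two star laws in (T3) reduce to
$$u=k\vdash\beta^*(u,k)\qquad\text{and}\qquad\beta(u,k),\ \beta^*(k,l)\vdash\beta^*(u,l),$$
which follow by (R). Each remaining law is an instance of one of finitely many valid star-free schemes, so Lemma 4(b) applies.

### Elimination

A *type* is a set $t\subseteq{\rm At}(V)$ that, viewed as a truth assignment, satisfies all laws. For $u,v\in V$ put
$$t|_{uv}=\{F\in{\rm At}(V_0):F[x,y\mapsto u,v]\in t\}.$$

Let $H$ be a set of types and let $\beta^*\in\Pi$. Define $R_\beta(H)$ as the least family of subsets of ${\rm At}(V_0)$ such that:

* every subset containing the atom $x=y$ is in $R_\beta(H)$;
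* if $s\in H$, $\beta(x,z)\in s$ and $s|_{zy}\in R_\beta(H)$, then $s|_{xy}\in R_\beta(H)$.

A type $t$ is *supported by $H$* if it meets the following demands.

* **(W1)** Suppose $@_u\varphi\in t$, where $\varphi\in\Phi$ is a diamond or a comparison. Then some $s\in H$ has $s|_{xx}=t|_{uu}$ and satisfies the case of $@_x\varphi$ with $y,z$ in place of the witnesses $k,l$.
* **(W2)** If $(\beta\gamma)(u,v)\in t$, then some $s\in H$ has $s|_{xy}=t|_{uv}$ and contains $\beta(x,z)$ and $\gamma(z,y)$.
* **(W3)** If $\beta^*(u,v)\in t$, then $t|_{uv}\in R_\beta(H)$.

Start with the set of all types, and repeatedly delete a type that is not supported by the current set. Call the final set $H_\infty$. There are at most $2^A$ rounds, each taking time $2^{O(A)}$.

**Proposition 5.** If no $t\in H_\infty$ satisfies $\Gamma\subseteq t$ and $\Delta\cap t=\emptyset$, then a $\mathbf G^+$-proof of $S$ can be constructed in time $2^{O(A)}$.

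*Proof.* Let $\hat t$ be the conjunction of the atoms in $t$ and the negations of the other atoms in ${\rm At}(V)$. Put $\hat H=\bigvee_{t\in H}\hat t$. For $r\subseteq{\rm At}(V_0)$, define $\hat r(x,y)$ in the same way over ${\rm At}(V_0)$. A type $s$ satisfies $\hat r(u,v)$ exactly when $s|_{uv}=r$.

We show that $\vdash\hat H$ is provable at every stage. Initially it follows propositionally from the laws. It then suffices to prove $\hat t\vdash\emptyset$ whenever $t$ is deleted from $H$.

*Suppose (W1) fails* for $@_u\varphi$, and let $r=t|_{uu}$. No type in $H$ satisfies both $\hat r(x,x)$ and the literals $L_1,\dots,L_m$ of the required case. So the sequent $(\hat r(x,x)\vdash\emptyset)[L_1,\dots,L_m]$ follows propositionally from $\vdash\hat H$. The witnesses $y,z$ occur in neither $\hat r(x,x)$ nor $@_x\varphi$. Weakening and (L) therefore give
$$\hat r(x,x),\ @_x\varphi\vdash\emptyset.$$
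Substitute $u$ for $x$. Both antecedents then follow from $\hat t$.

*Suppose (W2) fails*, and let $r=t|_{uv}$. As before, we obtain $\hat r(x,y),\beta(x,z),\gamma(z,y)\vdash\emptyset$. Weakening and (L), with fresh witness $z$, give
$$\hat r(x,y),\ (\beta\gamma)(x,y)\vdash\emptyset.$$
Substitute $u,v$ for $x,y$. Again both antecedents follow from $\hat t$.

*Suppose (W3) fails*, and let $\Psi(x,y)=\bigvee_{r\in R_\beta(H)}\hat r(x,y)$. For every type $s$, the set $s|_{yy}$ contains $x=y$. By the two clauses defining $R_\beta(H)$, the sequents
$$\vdash\Psi(y,y)\qquad\text{and}\qquad\beta(x,z),\ \Psi(z,y)\vdash\Psi(x,y)$$
therefore follow propositionally from $\vdash\hat H$. Rename $x,z$ in the second to fresh nominals. Then (Ind) with invariant $\Psi(\bullet,y)$ gives $\beta^*(x,y)\vdash\Psi(x,y)$. By substitution, we obtain $\hat t\vdash\Psi(u,v)$. Since $t|_{uv}\notin R_\beta(H)$, the sequent $\hat t,\Psi(u,v)\vdash\emptyset$ is propositionally valid. Cut gives $\hat t\vdash\emptyset$.

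By the hypothesis, $S$ follows propositionally from $\vdash\hat H_\infty$. Each propositional step above uses only atoms from ${\rm At}(V)$ and has length $2^{O(A)}$. This gives the time bound. ∎

## 5. A countermodel with short witnesses

Assume that $t_0\in H_\infty$ contains $\Gamma$ and is disjoint from $\Delta$. Fix $K\ge2^A$.

### The tree

We build a tree whose vertices $B$, called *bags*, carry types $t_B\in H_\infty$. Each edge $BB'$ carries two substitutions $\sigma,\sigma':V_0\to V$ that fix $N$ and satisfy

$$F\sigma\in t_B\iff F\sigma'\in t_{B'}\qquad\text{for all }F\in{\rm At}(V_0).\tag{1}$$

We say that the edge *matches* $(x\sigma,y\sigma)$ with $(x\sigma',y\sigma')$. The root has type $t_0$. For every bag $B$ and every demand of $t_B$, add new bags as follows.

* For (W1), add a child of the type $s$ provided, matching $(u,u)$ with $(x,x)$.
* For (W2), add a child of the type $s$ provided, matching $(u,v)$ with $(x,y)$.
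* For (W3), add nothing if $u=v$ is in $t_B$. Otherwise, a shortest derivation of $t_B|_{uv}\in R_\beta(H_\infty)$ gives types $s_1,\dots,s_m\in H_\infty$, with $m\le2^A$, such that
$$s_1|_{xy}=t_B|_{uv},\qquad s_{q+1}|_{xy}=s_q|_{zy},\qquad\beta(x,z)\in s_q,\qquad (z=y)\in s_m .$$
Attach a descending path of bags with these types. Its first edge matches $(u,v)$ with $(x,y)$. Each later edge matches $(z,y)$ with $(x,y)$.

All new bags are treated in the same way.

### Chains

A *system* assigns to each bag $B$ a set $D(B)\subseteq T(V)$ with a preorder $\le_B$, and to each edge $e=BB'$ a set $D(e)\subseteq T(V_0)$. We require that $\sigma$ and $\sigma'$ map $D(e)$ into $D(B)$ and $D(B')$, and that they induce the same preorder on $D(e)$.

A *chain* is a finite sequence of pairs $(B,X)$ with $X\in D(B)$, linked by moves of two kinds:

* a *local move* from $(B,X)$ to $(B,Y)$, where $X\le_BY$;
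* a *crossing* of an edge $e=BB'$, in either direction, between $(B,Z\sigma)$ and $(B',Z\sigma')$, where $Z\in D(e)$.

A chain is *straight* if it follows a simple path in the tree and makes exactly one local move in each bag on that path.

**Lemma 6.** Every chain can be replaced by a straight chain with the same ends. In particular, a chain from $(B,X)$ to $(B,Y)$ exists exactly when $X\le_BY$.

*Proof.* Merge consecutive local moves, and insert trivial ones where needed. A walk in a tree that is not simple reverses immediately at some point. There the chain crosses an edge from $B$ to $B'$ using some $Z$, makes a local move, and crosses back using some $Z'$. Then $Z\sigma'\le_{B'}Z'\sigma'$, so $Z\sigma\le_BZ'\sigma$. Replace these three moves by one local move in $B$, and repeat. ∎

By (1) and the laws, each of the following is a system.

1. **Names.** Take $D(B)=V$ and $D(e)=V_0$, with $u\le_Bv$ when $(u=v)\in t_B$. Write $\simeq$ for the equivalence relation "there is a chain".
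2. **Inclusions.** Take $D(B)=T(V)$ and $D(e)=T(V_0)$, with $X\le_BY$ when $(X\subseteq Y)\in t_B$. Write $\sqsubseteq$ for "there is a chain". Using $T_\alpha$ in place of $T$ gives a relation $\sqsubseteq_\alpha$ contained in $\sqsubseteq$.
3. **Registers.** Call $X$ a *$c$-register* of $B$ if $X\sim_cX$ and $X\equiv_cX$ are in $t_B$. By (D1) and (D3), the condition $(X\sim_cY)\in t_B$ defines an equivalence relation on the set $D(B)$ of these registers. Let $D(e)$ consist of the terms $Z$ for which $Z\sigma$ is a register of $B$, or equivalently $Z\sigma'$ is a register of $B'$. Write $\asymp_c$ for the equivalence relation "there is a chain".

By (T0) and (D2), every $u\in V$ is a register, and every name chain is a register chain.

### The model

The nodes of $M$ are the $\simeq$-classes $[B,u]$ with $u\in V$. The symbols of $S$ are interpreted as follows.

* For $i\in N$, put $g(i)=[B,i]$. This does not depend on $B$.
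* The letter $p$ holds at $[B,u]$ when $@_up\in t_B$. This is well defined by (T0) and (1).
* $[\![a]\!]=\{([B,u],[B,v]):a(u,v)\in t_B\}$.
* $[B,u]\approx_c[B',v]$ when $(B,u)\asymp_c(B',v)$.

Other symbols are interpreted arbitrarily. Lemma 6 and (D2) give

$$[B,u]=[B,v]\iff(u=v)\in t_B,\qquad [B,u]\approx_c[B,v]\iff(u\approx_cv)\in t_B.\tag{2}$$

Define $[\![\alpha]\!]_K$ like $[\![\alpha]\!]$, except that a star means "at most $K$ iterations". Steps, including tests, keep their standard meaning. Thus $[\![\alpha]\!]_K\subseteq[\![\alpha]\!]$.

Call $\varphi\in\Phi$ *correct* if, for all $B$ and $u$, it holds at $[B,u]$ exactly when $@_u\varphi\in t_B$.

**Lemma 7.** Let $\alpha\in\Pi$, and suppose that all formulas tested in $\alpha$ are correct.

* (a) If $\alpha(u,v)\in t_B$, then $([B,u],[B,v])\in[\![\alpha]\!]_K$.
* (b) If $([B,u],[B',v])\in[\![\alpha]\!]$, then $(B',v)\sqsubseteq_\alpha(B,u\cdot\alpha)$.

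*Proof.* Both parts are proved by induction on $\alpha$, for all bags at once.

(a) Steps, unions and intersections follow from (T0) and the definition of $M$. For a composition, apply the induction hypothesis in the child added for (W2).

For $\beta^*$, either $[B,u]=[B,v]$, or bags $B_1,\dots,B_m$ were added for (W3). In the latter case each pair $([B_q,x],[B_q,z])$ is in $[\![\beta]\!]_K$. Moreover,
$$[B,u]=[B_1,x],\qquad[B_q,z]=[B_{q+1},x],\qquad[B_m,z]=[B_m,y]=[B,v].$$
Since $m\le K$, the claim follows.

(b) Suppose $(B,u)\simeq(C,u')$. By (T2) and (T1), both $(B,u)\sqsubseteq_\alpha(C,u')$ and $(B,u\cdot\alpha)\sqsubseteq_\alpha(C,u'\cdot\alpha)$. So the claim does not depend on the representatives chosen for the two nodes.

*Steps other than $U$.* We can choose representatives in a single bag $B$ with $\alpha(u,v)\in t_B$. For $a$ and $a^-$, this follows from the definition of $M$ and (T0). For $i{:}$, take $v=i$. For a test, take $v=u$ and use correctness. Now apply (T2).

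*The step $U$.* The term $o\cdot U$ crosses every edge unchanged. By (T2),
$$(B',v)\sqsubseteq_U(B',o\cdot U)\sqsubseteq_U(B,o\cdot U)\sqsubseteq_U(B,u\cdot U).$$

*Union.* Use the induction hypothesis and (T3).

*Composition, $\alpha=\beta\gamma$.* Let $[C,u']$ be the intermediate node. The induction hypothesis gives
$$(B',v)\sqsubseteq_\gamma(C,u'\cdot\gamma)\qquad\text{and}\qquad(C,u')\sqsubseteq_\beta(B,u\cdot\beta).$$
Replace every term $X$ in the second chain by $X\cdot\gamma$, which is in $T_\alpha(V)$. Local moves are preserved by (T1). Crossings are preserved because the substitutions fix $\gamma$. With (T3), we obtain
$$(B',v)\sqsubseteq_\alpha(C,u'\cdot\gamma)\sqsubseteq_\alpha(B,(u\cdot\beta)\cdot\gamma)\sqsubseteq_\alpha(B,u\cdot\alpha).$$

*Star, $\alpha=\beta^*$.* Use a subsidiary induction on the number of iterations. For zero iterations, use $u\subseteq u\cdot\beta^*$. Otherwise let $[C,u']$ be the node reached after the first iteration. The subsidiary hypothesis gives $(B',v)\sqsubseteq_\alpha(C,u'\cdot\beta^*)$. Continue as for composition, with $\gamma=\beta^*$, using the last law of (T3).

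*Intersection, $\alpha=\beta\cap\gamma$.* By the induction hypothesis and Lemma 6, there are straight chains for
$$(B',v)\sqsubseteq_\beta(B,u\cdot\beta)\qquad\text{and}\qquad(B',v)\sqsubseteq_\gamma(B,u\cdot\gamma).$$
They follow the same path in the tree, so we can conjoin their terms position by position. By (T1), this gives
$$(B',v\wedge v)\sqsubseteq_\alpha(B,(u\cdot\beta)\wedge(u\cdot\gamma)).$$
Finish with (T2) and (T3). ∎

**Lemma 8.** Suppose that $(X\sim Y)\in t_B$ and $(B,X)\sqsubseteq(C,X')$. Suppose also that either $(B,Y)\sqsubseteq(C,Y')$ or $(B,Y)\asymp(C,Y')$. Then $(X'\sim Y')\in t_C$.

*Proof.* Make both chains straight and follow them together. The two current terms remain related by $\sim$ in the current type. An inclusion move preserves this by (D1), and a register move preserves it by (D3). A simultaneous crossing with terms $Z,Z'$ preserves it by (1), applied to the atom $Z\sim Z'$. ∎

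**Lemma 9.** Every $\varphi\in\Phi$ is correct. Moreover, whenever a diamond or comparison in $\Phi$ holds at a node, it has witnesses reached along the relations $[\![\cdot]\!]_K$.

*Proof.* Use induction on $\varphi$. Letters are correct by definition, and nominals by (2). The cases $\bot$, $\to$ and $@$ follow from (T0).

Let $\varphi$ be a diamond or a comparison. Lemma 7 applies to its paths by the induction hypothesis. If $@_u\varphi\in t_B$, consider the child added for (W1). By Lemma 7(a), the induction hypothesis and (2), this child provides witnesses for $\varphi$ at $[B,u]$ along $[\![\cdot]\!]_K$. It remains to show that if $\varphi$ holds at $[B,u]$, then $@_u\varphi\in t_B$.

*Case $\varphi=\langle\alpha\rangle\psi$.* Let $[B',v]$ be a witness, so that $@_v\psi\in t_{B'}$. Suppose that $@_u\varphi\notin t_B$. The term $\neg\psi$ crosses every edge unchanged, so Lemma 7(b) and (T4) give
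$$(B',v)\sqsubseteq(B,u\cdot\alpha)\sqsubseteq(B,\neg\psi)\sqsubseteq(B',\neg\psi).$$
By Lemma 6, $(v\subseteq\neg\psi)\in t_{B'}$. This contradicts (T4).

In the two comparison cases, let $[B_1,v_1]$ and $[B_2,v_2]$ be witnesses. Lemmas 7(b) and 6 give straight chains for

$$(B_1,v_1)\sqsubseteq(B,u\cdot\alpha),\qquad(B_2,v_2)\sqsubseteq(B,u\cdot\beta).\tag{3}$$

*Case $\varphi=\langle\alpha=\beta\rangle$.* There is also a straight register chain from $(B_1,v_1)$ to $(B_2,v_2)$. Let $C$ be the median of $B,B_1,B_2$, that is, the bag lying on all three tree paths between them. The chains in (3) pass through pairs $(C,X_1)$ and $(C,X_2)$. The register chain passes through a pair $(C,Y)$.

For $q=1,2$, apply Lemma 8 starting from $(v_q\sim v_q)\in t_{B_q}$. This gives $(X_q\sim Y)\in t_C$. Since $Y$ is a register, (D3) yields $(X_1\sim X_2)\in t_C$. Applying Lemma 8 to the remaining parts of the chains in (3) gives $(u\cdot\alpha\sim u\cdot\beta)\in t_B$. By (D2), $@_u\varphi\in t_B$.

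*Case $\varphi=\langle\alpha\ne\beta\rangle$.* Suppose that $@_u\varphi\notin t_B$. Then $(u\cdot\alpha\equiv u\cdot\beta)\in t_B$ by (D2).

The property $X\sim X$ holds at the start of both chains in (3). By (D1) and (1), it propagates forwards along them. So (D4) shows that $u\cdot\alpha$ and $u\cdot\beta$ are equivalent registers of $B$. By (D1) and (1), the property $X\equiv X$ now propagates backwards along both chains. Every term on them is therefore a register.

A local move $X\subseteq Y$ between registers gives $X\sim Y$ by (D1). Hence both chains are register chains, and $(B_1,v_1)\asymp(B_2,v_2)$. This contradicts the choice of inequivalent witnesses. ∎

Say that a model *strongly refutes* a sequent if it refutes the sequent and every path assertion in the antecedent also holds under $[\![\cdot]\!]_K$.

**Proposition 10.** The model $M$ strongly refutes $S$, and $S$ is not provable in $\mathbf G_K$.

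*Proof.* Let $B$ be the root. By Lemma 9 and (2), each assertion of $S$ of the form $@_i\varphi$ or $i\approx_cj$ is true exactly when it lies in $t_0$. The path assertions in $\Gamma$ hold under $[\![\cdot]\!]_K$ by Lemma 7(a). If some $\alpha(i,j)\in\Delta$ were true, Lemmas 7(b) and 6 would give $(j\subseteq i\cdot\alpha)\in t_0$. Then (T2) would give $\alpha(i,j)\in t_0$, a contradiction. So $M$ strongly refutes $S$.

Call a model a *variant* if it differs from $M$ only on nominals outside $N$. All variants interpret $\Phi$ and $\Pi$ alike. Consider an inference in a $\mathbf G_K$-derivation of $S$. Its conclusion contains $S$, so its fresh nominals lie outside $N$. By the subformula property, its non-primitive assertions use only expressions from $\Phi\cup\Pi$.

We claim that if a variant strongly refutes the conclusion, then some variant strongly refutes a premise.

* For (Eq), this is immediate.
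* For (L) on a diamond or comparison, interpret the fresh nominals by the witnesses from Lemma 9.
* For the other instances of (L), and for $(*_K)$, use the table and the definition of $[\![\cdot]\!]_K$.
* For (R), the principal assertion is false, so the chosen case has a false literal $L$. The premise that adds $-L$ is refuted. It is strongly refuted because (R) never adds a path assertion to the antecedent.

The conclusion of a rule without premises is never refuted. So every derivation of $S$ has a branch that does not close, and $S$ has no finite proof. ∎

## 6. Proof of Theorem 1

Part 2 is in Lemma 2. Propositions 5 and 10, together with the soundness of $\mathbf G^+$, show that exactly one of the following holds.

* No type in $H_\infty$ contains $\Gamma$ and avoids $\Delta$. Then $S$ is provable in $\mathbf G^+$ and is valid.
* Some type in $H_\infty$ does. Then $S$ is invalid and is unprovable in $\mathbf G_K$ for every $K\ge\kappa(S)$.

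This proves (a)⇔(d) and (b)⇒(a). Lemma 3 gives (a)⇒(b), and (c)⇒(d) is trivial.

For (a)⇒(c), take a $\mathbf G_0$-proof of $S$, which exists by Lemma 3. Delete everything above the conclusions of the lowest applications of $(*_0)$. Only base rules remain. Each open leaf $S'$ contains $S$ and has some $\alpha^*(i,j)$ in its antecedent.

By (d) and Lemma 2, $S'$ has a proof in $\mathbf G_{\rm ind}+{\rm Cut}$. Every sequent of that proof has $\alpha^*(i,j)$ in its antecedent. A cut on $F$ can therefore be replaced by (Ind) with the constant invariant $\Psi=F$, whose middle premise is an axiom. This closes every open leaf in $\mathbf G_{\rm ind}$.

For part 3, compute $H_\infty$ and apply Proposition 5 if its hypothesis holds. This takes time $2^{O(A)}=2^{n^{O(w)}}$. The bound is exponential for fixed $w$, and doubly exponential in general because $w\le n$. The lower bounds are inherited from two fragments. PDL has width 1 and is ExpTime-hard [16]. PDL with intersection is 2ExpTime-hard [10]. ∎

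## 7. Limits

The following adapts Harel's tiling method [17].

**Proposition 11.** Validity becomes $\Pi^1_1$-hard if any one of the following is added:

1. a step $\mathsf e$ denoting $\approx_c$;
2. a comparison $c$ that is required to be node identity;
3. path difference.

Hence none of these extensions has a sound and complete calculus with finite, effectively checkable proofs.

*Proof.* Harel [17] showed that the following problem is $\Sigma^1_1$-complete. Given a finite tile set, horizontal and vertical compatibility relations $E_a,E_b$, and a tile $d_0$, is there a tiling of $\mathbb N^2$ with $d_0$ occurring infinitely often in the first column?

For extension 1, use a letter $p_d$ for each tile $d$. Let $\chi$ be the conjunction of "exactly one $p_d$ holds" and the formulas

$$\langle ab=_cba\rangle,\qquad\neg\langle\mathsf ea\ne_ca\rangle,\qquad\neg\langle\mathsf eb\ne_cb\rangle,$$

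$$\bigwedge_d\Big(p_d\to[\mathsf e]p_d\wedge[a]\bigvee_{dE_ad'}p_{d'}\wedge[b]\bigvee_{dE_bd'}p_{d'}\Big).$$

Put $\theta=[U]\chi\wedge[b^*]\langle b^*\rangle p_{d_0}$. A recurring tiling gives a model of $\theta$ on $\mathbb N^2$, with $\approx_c$ the identity.

Conversely, suppose $\theta$ holds at a node whose $\approx_c$-class is $q$. The three comparison formulas make $a$ and $b$ induce commuting total functions $f$ and $h$ on the $\approx_c$-classes. Tiles are constant on classes. Give position $(m,m')$ the tile of $f^mh^{m'}(q)$. This is a recurring tiling. So the tiling problem reduces to satisfiability.

For extension 2, take $\mathsf e=\epsilon$. Extension 3 defines the comparisons of extension 2, as $\langle\alpha\cap\beta\rangle\top$ and $\langle(\alpha(U\setminus\epsilon))\cap\beta\rangle\top$. ∎

Throughout, validity is over all hybrid data models, as in [1]. I make no claim about validity over finite models, whose decidability is open already for PDL with loops [18].
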